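\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\co{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\TAQ}{{\rm TAQ}}
\newcommand{\St}{{\rm St}}

\title{Strictly commutative orientations\\ and partition complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
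Hopkins and Lawson filtered $MU$ by $E_\infty$ Thom spectra $MX_m$,
identified the obstruction to extending an $E_\infty$ map over each
stage, and showed that the filtration is $K(n)$-locally constant from
stage $p^n$ on. We give a short, self-contained proof of their
theorem. The homology of $\coprod BU(m)$ is a polynomial ring, and
passing to Thom spaces removes its generators one at a time. This
builds the obstruction spectra out of homotopy orbits of partition
complexes. These pieces are visibly suspensions, so their acyclicity
carries over directly to Picard spaces. We prove the acyclicity as
well, using only finite groups.
\end{abstract}

A complex orientation of a ring spectrum $E$ is a small amount of
data. One class in $\widetilde E^2(\mb{CP}^\infty)$ produces Thom
classes for all complex vector bundles, and hence a multiplicative map
$MU \to E$ in the homotopy category. If $E$ is an $E_\infty$ ring
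spectrum, we can ask that these Thom classes respect Whitney sums up
to coherent homotopy, which is to ask for an $E_\infty$ map
$MU \to E$. Hopkins and Lawson \cite{HL} imposed this coherence one
rank at a time, and showed that at a fixed chromatic height only
finitely many ranks matter. Senger has since used their result to
construct $E_\infty$ elliptic genera \cite{Senger}.

The purpose of this paper is to give a simpler proof of that result,
which is the following. We write $\Pic(E)$ for the space of invertible
$E$-modules and $\pic(E)$ for the corresponding connective spectrum.

\begin{thm}[{\cite[Theorem 1]{HL}}]
\label{thm:main}
There is a sequence of $E_\infty$ Thom spectra
\[
\mb S = MX_0 \to MX_1 \to MX_2 \to \cdots \to MU,
\]
together with based spaces $F_m$, such that the following hold.
\begin{enumerate}
\item The homotopy colimit of the $MX_m$ maps to $MU$ by an
  equivalence.
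\item The ring $MX_1$ carries a canonical complex orientation, which
  identifies $\Map_{E_\infty}(MX_1,E)$ with the space of complex
  orientations of $E$ for every $E_\infty$ ring spectrum $E$.
\item For $m>0$ there is a homotopy pullback square, natural in $E$:
  \[
  \xymatrix{
    \Map_{E_\infty}(MX_m,E) \ar[r] \ar[d] &
    \Map_{E_\infty}(MX_{m-1},E) \ar[d] \\
    \{*\} \ar[r] & \Map_*(F_m,\Pic(E)).
  }
  \]
  An $E_\infty$ map $MX_{m-1} \to E$ determines a map
  $\xi\co F_m \to \Pic(E)$ with Thom spectrum $M_E\xi$. Its space of
  extensions to $MX_m$ is naturally equivalent to the space $\Or(\xi)$
  of orientations $M_E\xi \to E \wedge S^{2m}$. In particular, it
  extends precisely when an orientation exists.
\item The map $MX_{m-1} \to MX_m$ is an equivalence rationally when
  $m>1$, $p$-locally when $m$ is not a power of $p$, and
  $K(n)$-locally when $m>p^n$.
\end{enumerate}
\end{thm}

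As with ordinary complex orientations, points of $\Or(\xi)$ are
normalized at the basepoint; see Section~\ref{sec:or}. Our $MX_m$ and
$F_m$ are the same as those of \cite{HL}.

The first three items are formal, and we treat them essentially as
Hopkins and Lawson do. The substance is in the fourth. The only
earlier proof that we know is the original one, which has two parts.
First, the acyclicity and connectivity of $F_m$ are quoted from
Arone--Lesh \cite{AL}, who describe $F_m$ by the $U(m)$-space of
direct-sum decompositions of $\mb C^m$ and draw on Arone's analysis of
that space \cite{Arone}. Second, acyclicity is transported from $F_m$
to $\Omega^{\infty+1}\Sigma^\infty F_m$ and then to Thom spectra. This
uses the Snaith splitting, the Ravenel--Wilson calculation for
Eilenberg--Mac Lane spaces, an induction over a Whitehead tower, and
an associative $MU$-algebra structure on $K(n)$.

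We replace both parts with one decomposition. For $m>1$, let $\Pi_m$
be the nerve of the poset of partitions of $\{1,\dots,m\}$ other than
the discrete partition $\hat 0$ and the one-block partition $\hat 1$.
Let $\Pi_m^\diamond$ be its unreduced suspension, based at a cone
point, and let $\rho$ be the permutation representation of $\Sigma_m$
on $\mb R^m$. For $d \geq 0$ we form the based homotopy orbit space
\[
W_{m,d} = (\Pi_m^\diamond \wedge S^{d\rho})_{h\Sigma_m}.
\]
We show in Proposition~\ref{prop:decomp} that $\Sigma^\infty F_m$ has
a filtration whose quotients are the suspension spectra of
\[
W_{m,3},\quad W_{m,5},\quad W_{m,7},\quad \dots
\]
The only calculation needed for this is the integral homology of
$\coprod BU(m)$. Each $W_{m,2j+1}$ is a suspension, because $\rho$
contains a trivial line. This suspension absorbs the delooping that
separates $\Pic(E)$ from the units of $E$, and so item 4 follows in a
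few lines from a classical vanishing theorem.

\begin{thm}
\label{thm:vanish}
Suppose $m>1$ and $d$ is odd. Then $\Sigma^\infty W_{m,d}$ is
rationally trivial, is $p$-locally trivial if $m$ is not a power of
$p$, and is $K(n)$-acyclic if $m>p^n$.
\end{thm}

Theorem~\ref{thm:vanish} is known from work of Arone--Mahowald and
Arone--Dwyer \cite{AM,AD}, and in terms of symmetric powers its last
assertion goes back to Welcher \cite{Welcher}.
Sections~\ref{sec:constr}--\ref{sec:local} deduce
Theorem~\ref{thm:main} from it. So that none of the difficulty is left
in a citation, Sections~\ref{sec:part} and~\ref{sec:morava} prove it
directly. Beyond standard facts about $E_\infty$ rings and finite
groups, we quote only the universal property of Thom spectra, the
basic properties of the Steinberg module, and the first
Atiyah--Hirzebruch differential for $K(n)$. Each is stated where it is
used.

\begin{rmk}
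Several ideas below come from earlier work. The use of graded
$E_\infty$ cells and indecomposables follows
Galatius--Kupers--Randal-Williams \cite{GKRW}; closely related
descriptions of rank filtrations, including a form of
equation~(\ref{eq:taqN}), appear in \cite{AD,AL2,ABL}. Our
decomposition is a multiplicative counterpart of the fibrations
$S^{2j+1} \to BU(j) \to BU(j+1)$, which in Weiss calculus relate
direct-sum decompositions to partitions \cite{Arone}.

Proposition~\ref{prop:approx} is due to Arone--Dwyer. We prove it with
the fixed-point criterion and the centralizing elements of
Arone--Dwyer--Lesh \cite{ADL}, but replace their approximation theory
with an averaging argument in the spirit of Webb \cite{Webb}. Another
recent approach to vanishing away from prime powers is given in
\cite{KL}. The comparison with a permutation module in
Section~\ref{sec:morava} is an idea of Kuhn \cite{Kuhn}; see also
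\cite{LS}.
\end{rmk}

\section{Construction of the filtration}
\label{sec:constr}

We begin with the construction of Arone--Lesh \cite{AL}. All limits,
colimits and smash products in this paper are derived, and $\mb P$
denotes the free $E_\infty$ space functor.

\begin{defn}
Let $B_0 = \coprod_{i \geq 0} BU(i)$, an $E_\infty$ space under direct
sum. Given $B_{m-1}$ with $\pi_0 B_{m-1} = \mb N$, let $F_m$ be its
$m$th component, based at the image of $\mb C^m$. Define $B_m$ by the
pushout of $E_\infty$ spaces
\begin{equation}
\label{eq:B}
\vcenter{\xymatrix{
\mb P(F_m) \ar[r] \ar[d] & B_{m-1} \ar[d] \\
\mb P(*) \ar[r] & B_m.
}}
\end{equation}
\end{defn}

The left-hand map is a bijection on $\pi_0$, so $\pi_0 B_m = \mb N$
and the induction continues. We call the resulting grading the
\emph{weight}; the generators $F_m$ and $*$ have weight $m$.

The space $B_m$ is the realization of the bar construction
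$B_{m-1} \times \mb P(F_m)^{\bullet} \times \mb P(*)$. In weights less
than $m$ this is constant and agrees with $B_{m-1}$; in particular,
weight $0$ stays contractible. In weight $m$ it is the double mapping
cylinder of $F_m \xleftarrow{=} F_m \to *$, which is contractible.
Therefore $\hocolim B_m \simeq \mb N$.

Let $b_m$ be the connective spectrum obtained by group completing
$B_m$. Group completion preserves colimits and takes $\mb P(X)$ to
$\Sigma^\infty X_+$. Thus $b_0 = ku$, the colimit of the $b_m$ is
$H\mb Z$, and there are cofiber sequences
\begin{equation}
\label{eq:b}
\Sigma^\infty F_m \to b_{m-1} \to b_m.
\end{equation}
The first map is adjoint to $F_m \to \Omega^\infty b_{m-1}$,
translated so that the basepoint goes to zero.

Write $x_m = \hofib(ku \to b_m)$. Then $x_0 \simeq *$ and
$x_m/x_{m-1} \simeq \Sigma^\infty F_m$, so each $x_m$ is
$0$-connected. The colimit of the $x_m$ is
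$bu = \hofib(ku \to H\mb Z)$.

\begin{defn}
The $E_\infty$ ring $MX_m$ is the Thom spectrum of
$\Omega^\infty x_m \to \Omega^\infty bu = BU$.
\end{defn}

Both $\Omega^\infty$ and the Thom spectrum functor preserve sequential
colimits, which proves item 1 of Theorem~\ref{thm:main}.

\section{Spaces of orientations}
\label{sec:or}

The symmetric monoidal functor $V \mapsto E \wedge S^V$ on complex
vector spaces induces a map $J_E\co ku \to \pic(E)$. The universal
property of Thom spectra \cite{ABGHR2,AB} says that, for a
$0$-connected spectrum $x$ over $ku$, the space of $E_\infty$ maps
from the Thom spectrum of $\Omega^\infty x$ to $E$ is naturally the
space of nullhomotopies of $x \to ku \to \pic(E)$. As $b_m$ is the
cofiber of $x_m \to ku$, this gives
\[
\Map_{E_\infty}(MX_m,E) \simeq
\{\text{extensions of $J_E$ to $b_m \to \pic(E)$}\}.
\]
By (\ref{eq:b}), extending a map $b_{m-1} \to \pic(E)$ over $b_m$ is
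the same as giving a nullhomotopy of its restriction to
$\Sigma^\infty F_m$. This restriction is a point of
$\Map_*(F_m,\Pic(E))$, and we obtain the pullback square of item 3.

Fix a map $MX_{m-1} \to E$, and let $\xi$ be the composite
$F_m \to \Omega^\infty b_{m-1} \to \Pic(E)$. It sends the basepoint to
$E \wedge S^{2m}$, and the restriction just described is
$\Sigma^{-2m}\xi$. The space of extensions is therefore the space of
based homotopies from $\xi$ to the constant map at $E \wedge S^{2m}$.

The Thom spectrum $M_E\xi$ is the colimit of $\xi$ in $E$-modules. A
homotopy from $\xi$ to this constant map is thus a map
$M_E\xi \to E \wedge S^{2m}$ that restricts to an equivalence over
every point, which is an orientation in the sense of \cite{ABGHR1}. A
based homotopy is a \emph{normalized} orientation: one whose
restriction over the basepoint is identified with the identity. These
form the space $\Or(\xi)$. Any orientation can be normalized by
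multiplying by a unit, and so this proves item 3.

When $m=1$ we have $F_1 = BU(1)$ and
$M_E\xi = E \wedge \Th(\gamma_1) \simeq E \wedge \mb{CP}^\infty$,
where $\gamma_m$ denotes the universal bundle on $BU(m)$. Hence
$\Map_{E_\infty}(MX_1,E)$ is the space of maps
$\Sigma^\infty \mb{CP}^\infty \to \Sigma^2 E$ extending the unit on
$\mb{CP}^1$. This equivalence is natural in $E$, so it is induced by
the complex orientation corresponding to the identity of $MX_1$. This
proves item 2.

\section{Decomposition of $F_m$}
\label{sec:decomp}

By a \emph{graded ring} we will mean an $E_\infty$ algebra $A$ in
$\mb N$-graded spectra whose unit $\mb S \to A(0)$ is an equivalence.
The sphere is both initial and terminal among graded rings, and
pushouts are relative smash products. An $E_\infty$ space $B$ over
$\mb N$ which is contractible in weight $0$ gives a graded ring
$\mb S[B] = \Sigma^\infty B_+$.

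The indecomposables functor $\TAQ$ \cite{Basterra} is left adjoint to
the functor sending a positively graded spectrum $X$ to the trivial
square-zero extension $\mb S \vee X$. It preserves colimits, and takes
the free graded ring on $X$ to $X$. We write $\TAQ_m$ for its part of
weight $m$. Resolving by free algebras shows that $\TAQ(A)$ is the
realization of the bar construction
\[
[r] \mapsto \Sym_+^{\circ r}(A_{>0}),
\qquad\text{where }
\Sym_+(X) = \bigvee_{i \geq 1} (X^{\wedge i})_{h\Sigma_i}.
\]
In particular, $\TAQ_1(A) = A(1)$.

Let $\Lambda_d = \mb S \vee S^d$ be the trivial square-zero extension
with $S^d$ in weight $1$. Its indecomposables are given by a standard
formula (cf.~\cite{Ching}).

\begin{lem}
\label{lem:triv}
For $m>1$, we have
$\TAQ_m(\Lambda_d) \simeq \Sigma\Sigma^\infty W_{m,d}$.
\end{lem}

\begin{proof}
In weight $m$, the spectrum $\Sym_+^{\circ r}(S^d)$ is the
$\Sigma_m$-homotopy orbits of a wedge of copies of
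$(S^d)^{\wedge m} = S^{d\rho}$, indexed by the chains of partitions
$\hat 0 = \lambda_0 \leq \dots \leq \lambda_r = \hat 1$. A face map
deletes a term, and is zero if the result no longer contains both
$\hat 0$ and $\hat 1$. The indexing simplicial set is therefore the
nerve of the poset of all partitions, modulo the chains that miss
$\hat 0$ or miss $\hat 1$. This nerve is equivariantly contractible,
and the subcomplex is a union of two cones on $\Pi_m$. The quotient is
thus equivalent to $\Sigma\Pi_m^\diamond$.
\end{proof}

\begin{defn}
For $j \geq 0$, let $A_j$ be the graded ring with
\[
A_j(m) = \Sigma^\infty \Th(\gamma_m^{\oplus j}),
\]
obtained as the colimit over $B_0$ of the symmetric monoidal functor
that sends $V$ to $\Sigma^\infty S^{V \otimes \mb C^j}$ in weight
$\dim V$.
\end{defn}

The inclusions $\mb C^j \subset \mb C^{j+1}$ give maps of graded rings
\[
\mb S[B_0] = A_0 \to A_1 \to A_2 \to \cdots.
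\]
Their colimit is $\mb S$, because $A_j(m)$ is $(2jm-1)$-connected.

Recall that the integral homology of $A_0$ is the polynomial ring
$\mb Z[\beta_0,\beta_1,\dots]$, where $\beta_i \in H_{2i}BU(1)$ has
weight $1$. Thom classes are multiplicative, so $H_* A_j$ is also the
symmetric algebra on its part of weight $1$. In that weight, the Thom
isomorphism identifies $H_*A_0 \to H_*A_j$ with the cap product by the
Euler class $c_1^j$. Therefore
\[
H_* A_j = \mb Z[\beta_0,\beta_1,\dots]/(\beta_0,\dots,\beta_{j-1}).
\]
We also have $H_*\mb S[\mb N] = \mb Z[t]$, and the map
$A_0 \to \mb S[\mb N]$ sends $\beta_0$ to $t$.

\begin{lem}
\label{lem:pushouts}
There are equivalences of graded rings
\begin{align*}
\text{\rm (a)}\quad & \mb S[\mb N] \wedge_{A_0} A_1 \simeq \mb S, &
\text{\rm (b)}\quad & \mb S \wedge_{A_j} A_{j+1} \simeq \Lambda_{2j+1},\\
\text{\rm (c)}\quad & \mb S \wedge_{\mb S[\mb N]} \mb S \simeq \Lambda_1, &
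\text{\rm (d)}\quad & \mb S \wedge_{\mb S[2\mb N]} \mb S[\mb N] \simeq \Lambda_0.
\end{align*}
\end{lem}

\begin{proof}
We compute homology with the K\"unneth spectral sequence. In (a), (b)
and (c), the homology of the right-hand factor is the quotient of that
of the base by one non-zero-divisor: $\beta_0$, $\beta_j$ or $t$. The
Tor groups are the cokernel and kernel of this element on the homology
of the left-hand factor. In (a) it acts by $t$ on $\mb Z[t]$, leaving
only the unit. In (b) and (c) it acts by zero on $\mb Z$, leaving the
unit and one class of weight $1$, in degree $2j+1$ or $1$
respectively. In (d), $\mb Z[t]$ is free over $\mb Z[t^2]$ on $1$ and
$t$. In no case is there room for a differential.

All of these rings are connective, so (a) follows from the Hurewicz
theorem. In the other cases the pushout $A$ is a sphere in weight $1$
and is trivial in higher weights. The canonical map
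$A \to \mb S \vee \TAQ_1(A)$ is then an equivalence.
\end{proof}

Parts (c) and (d) will not be needed until the end of
Section~\ref{sec:morava}. Parts (a) and (b) give the decomposition.

\begin{prop}
\label{prop:decomp}
There is an equivalence $\Sigma^\infty F_m \simeq \TAQ_m(A_1)$. For
$m>1$, this spectrum is the colimit of a sequence
$* = Z_1 \to Z_2 \to \cdots$ with
\[
Z_{j+1}/Z_j \simeq \Sigma^\infty W_{m,2j+1}.
\]
\end{prop}

\begin{proof}
Apply $\TAQ_m \mb S[-]$ to the pushouts (\ref{eq:B}). We find that the
map $\TAQ_m \mb S[B_{i-1}] \to \TAQ_m \mb S[B_i]$ is an equivalence
for $i \neq m$, and that for $i=m$ it is a pushout of
$\Sigma^\infty (F_m)_+ \to \mb S$. Taking the colimit over $i$ and
then using Lemma~\ref{lem:pushouts}(a), we get
\begin{align*}
\Sigma^\infty F_m
&\simeq \hofib\bigl(\TAQ_m(A_0) \to \TAQ_m(\mb S[\mb N])\bigr)\\
&\simeq \hofib\bigl(\TAQ_m(A_1) \to \TAQ_m(\mb S)\bigr)
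= \TAQ_m(A_1).
\end{align*}

Let $Z_j$ be the fiber of $\TAQ_m(A_1) \to \TAQ_m(A_j)$. Since
$\hocolim A_j \simeq \mb S$, the colimit of the $Z_j$ is
$\TAQ_m(A_1)$. The quotient $Z_{j+1}/Z_j$ is the fiber of
$\TAQ_m(A_j) \to \TAQ_m(A_{j+1})$. This is
$\Sigma^{-1}\TAQ_m(\Lambda_{2j+1})$ by Lemma~\ref{lem:pushouts}(b),
and Lemma~\ref{lem:triv} identifies it with
$\Sigma^\infty W_{m,2j+1}$.
\end{proof}

\section{Local equivalences}
\label{sec:local}

All three assertions of item 4 are instances of one criterion.

\begin{prop}
\label{prop:local}
Suppose $m>1$, and let $h$ be a spectrum such that $W_{m,d}$ is
$h$-acyclic for all odd $d \geq 3$. Then $MX_{m-1} \to MX_m$ is an
$h$-equivalence.
\end{prop}

\begin{proof}
Let $E$ be an $h$-local $E_\infty$ ring, and let $d \geq 3$ be odd.
Splitting a trivial line off $d\rho$ writes $W_{m,d}$ as $\Sigma W'$,
where $W'$ is a connected $h$-acyclic space. The space
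$\Omega\Pic(E) = GL_1(E)$ is a union of components of
$\Omega^\infty E$, and so
\[
\Map_*(W_{m,d},\Pic(E)) \simeq \Map_*(W',GL_1(E))
\simeq \Map_*(W',\Omega^\infty E) \simeq *.
\]
By Proposition~\ref{prop:decomp} and induction, each space
$\Map(Z_j,\pic(E))$ is contractible. Hence so is their limit
$\Map_*(F_m,\Pic(E))$.

Item 3 now shows that
$\Map_{E_\infty}(MX_m,E) \to \Map_{E_\infty}(MX_{m-1},E)$ is an
equivalence. Bousfield localization $L_h$ is left adjoint to the
inclusion of $h$-local $E_\infty$ rings into all $E_\infty$ rings
\cite[\S 2.2.1]{HA}. The Yoneda lemma therefore implies that
$L_h MX_{m-1} \to L_h MX_m$ is an equivalence.
\end{proof}

Taking $h$ to be $H\mb Q$, $\mb S_{(p)}$ or $K(n)$ and applying
Theorem~\ref{thm:vanish}, we obtain item 4. It remains to prove
Theorem~\ref{thm:vanish}.

\section{Partition complexes}
\label{sec:part}

In this section we fix $m>1$ and a prime $p$. We write $G = \Sigma_m$,
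and $\chi$ for its sign representation over $\mb F_p$.

\begin{lem}
\label{lem:fixed}
If $P \subset G$ is a $p$-subgroup, then $\Pi_m^P$ is contractible
unless $P$ is elementary abelian and acts freely on $\{1,\dots,m\}$.
\end{lem}

\begin{proof}
Let $D$ be the normal subgroup of $P$ generated by the Frattini
subgroup and all point stabilizers. It is trivial exactly in the
excluded case. Otherwise, its orbits form a $P$-invariant partition
$\theta \neq \hat 0$.

Let $\mu$ be maximal among the invariant partitions other than
$\hat 1$. By maximality, its $P$-set of blocks is either a pair of
fixed points or $P/M$ for a maximal subgroup $M$. In the second case
$M$ is normal, and so it contains every point stabilizer as well as
the Frattini subgroup. In both cases $D$ preserves each block, so
$\theta \leq \mu$. It follows that $\lambda \vee \theta \neq \hat 1$
for every invariant $\lambda \neq \hat 1$. The inequalities
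$\lambda \leq \lambda \vee \theta \geq \theta$ then contract
$\Pi_m^P$.
\end{proof}

\begin{defn}
A subgroup of $G$ is \emph{small} if it is an elementary abelian
$p$-group, possibly trivial, that acts freely but not transitively.
\end{defn}

Subgroups and conjugates of small groups are small. An elementary
abelian $p$-group can act freely and transitively only if $m = p^k$,
and it is then conjugate to $\Delta = \mb F_p^k$ acting on itself by
translation. The normalizer of $\Delta$ is
$N = \Delta \rtimes \Gamma$, where $\Gamma = GL_k(\mb F_p)$. The
$\Delta$-invariant partitions are the partitions into cosets of a
subspace. Thus $T = \Pi_m^\Delta$ is the Tits building of proper
nonzero subspaces of $\Delta$.

\begin{lem}
\label{lem:transfer}
Let $K \subset G$ be the stabilizer of a chain in $\Pi_m$, possibly
empty, or a conjugate of $\Delta$. If $P$ is small, every $G$-map
$\mb F_p[G/K] \to \mb F_p[G/P]$ induces zero on
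$H_*(G; - \otimes \chi)$.
\end{lem}

\begin{proof}
Such a map is a linear combination of double coset maps, each of which
factors through a transfer
$\mb F_p[G/K] \to \mb F_p[G/(K \cap gPg^{-1})]$. We may therefore
assume $P \subset K$, and show that the transfer
$H_*(K;\chi) \to H_*(P;\chi)$ vanishes.

It suffices to find an element $c \in K \smallsetminus P$ centralizing
$P$ such that either $c$ has order $p$, or $p$ is odd and $c$ is an
odd involution. Indeed, the transfer then factors through
$H_*(P \times \langle c\rangle;\chi)$. In the second case this group
is zero, because the central element $c$ acts on $\chi$ by $-1$. In
the first case $\chi$ is trivial on $P \times \langle c \rangle$. The
transfer to $P$, followed by the split injection
$H_*(P;\mb F_p) \to H_*(P \times \langle c\rangle;\mb F_p)$, is
multiplication by $p$, and so that transfer is zero.

If $K$ is conjugate to $\Delta$, any $c \in K \smallsetminus P$ will
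do. Otherwise, let $\lambda$ be the finest partition in the chain, or
$\hat 1$ if the chain is empty. Then $K$ contains every permutation
that preserves each block of $\lambda$. Choose $a \neq b$ in one
block. For all $g \in P$, the points $ga$ and $gb$ also share a block.

If $b \notin Pa$, let $c$ be the product over $g \in P$ of the
disjoint transpositions $(ga\ gb)$. This is an involution, and it is
odd when $p$ is odd. If $b = sa$ with $s \in P$, let $c$ act as $s$ on
$Pa$ and as the identity elsewhere; this has order $p$. In both cases
$c$ lies in $K$ and centralizes $P$. It is not in $P$: in the first
case it exchanges two $P$-orbits, and in the second it has a fixed
point because $P$ is not transitive.
\end{proof}

\begin{prop}
\label{prop:approx}
Suppose that $d$ is odd or that $p=2$. If $m$ is not a power of $p$,
then $\widetilde H_*(W_{m,d};\mb F_p) = 0$. If $m = p^k$, the map
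\[
(T^\diamond \wedge S^{d\rho})_{hN} \to W_{m,d}
\]
is an isomorphism on mod $p$ homology.
\end{prop}

\begin{proof}
Let $Y$ be $\Pi_m^\diamond$ in the first case, and the mapping cone of
\[
G_+ \wedge_N (E\Gamma_+ \wedge T^\diamond) \to \Pi_m^\diamond
\]
in the second. We must show that $(Y \wedge S^{d\rho})_{hG}$ is mod
$p$ acyclic.

Away from the basepoint, the cells of the $G$-CW complex $Y$ have
stabilizers as in Lemma~\ref{lem:transfer}. Moreover, $Y^P$ is
contractible for every $p$-subgroup $P$ that is not small. For
$P = \Delta$ this holds because the displayed map is an equivalence on
fixed points. If $P$ is not conjugate to $\Delta$, it fixes only the
basepoint of the source, and Lemma~\ref{lem:fixed} applies to the
target.

Let $G_p$ be a Sylow $p$-subgroup of $G$. The basepoint and the cells
whose stabilizer in $G_p$ is not small form a $G_p$-subcomplex $Y'$.
By the previous paragraph, we can construct a $G_p$-nullhomotopy of
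the inclusion $Y' \to Y$ one cell at a time. Hence the identity of $Y$
is $G_p$-homotopic to a cellular map $f$ that collapses $Y'$.

Let $C$ and $C'$ be the reduced cellular chains of $Y$ and $Y'$ over
$\mb F_p$. Averaging $f$ and the homotopy shows that
\[
\phi = \frac{1}{[G:G_p]} \sum_{g \in G/G_p} g f_* g^{-1}
\]
is $G$-equivariantly chain homotopic to the identity of $C$. On the
other hand, $\phi$ factors through
$\mb F_p[G] \otimes_{\mb F_p[G_p]} (C/C')$, which in each degree is a
sum of modules $\mb F_p[G/P]$ with $P$ small. By
Lemma~\ref{lem:transfer}, $\phi$ acts by zero on each complex
$H_t(G; C_\bullet \otimes \chi)$. These complexes are therefore exact.

Our hypothesis on $d$ says that
$\widetilde H_{dm}(S^{d\rho};\mb F_p) = \chi$. The skeleta of $Y$ thus
give a spectral sequence
\[
E^1_{s,t} = H_t(G; C_s \otimes \chi) \Rightarrow
\widetilde H_{s+t+dm}\bigl((Y \wedge S^{d\rho})_{hG};\mb F_p\bigr),
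\]
and we have shown that its $E^2$-term is zero.
\end{proof}

\begin{cor}
\label{cor:plocal}
For $d$ odd, $\Sigma^\infty W_{m,d}$ is rationally trivial, and it is
$p$-locally trivial if $m$ is not a power of $p$.
\end{cor}

\begin{proof}
The spectrum is connective and of finite type, so if it is mod $p$
acyclic then it is $p$-locally trivial. For the rational statement,
apply this to any prime not dividing $m$.
\end{proof}

\section{Morava $K$-theory calculations}
\label{sec:morava}

Since $K(0) = H\mb Q$, Corollary~\ref{cor:plocal} leaves only the case
where $n \geq 1$ and $m = p^k$ with $k>n$.

We recall the basic facts about the Steinberg module
\cite{Solomon,Humphreys}. The reduced mod $p$ homology of $T^\diamond$
is concentrated in degree $k-1$, where it is a projective
$\mb F_p[\Gamma]$-module $\St$. An ordered basis of $\Delta$
determines an apartment class $[v_1,\dots,v_k] \in \St$, the
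alternating sum of the complete flags spanned by the reorderings of
the basis. For any fixed complete flag, $\St$ is spanned by the
classes of those bases for which
$\langle v_1 \rangle \subset \langle v_1,v_2\rangle \subset \cdots$ is
that flag.

Let $R = \mb F_p[z_1,\dots,z_k]/(z_1^{p^n},\dots,z_k^{p^n})$ be the
quotient of the symmetric algebra on $\Delta^*$ by the $p^n$th powers
of the linear forms.

\begin{lem}
\label{lem:steinberg}
Set $r=1$ if $p$ is odd and $r=2$ if $p=2$. If $k \geq n+r$, then
$\Hom_\Gamma(\St, R \otimes \chi) = 0$.
\end{lem}

\begin{proof}
Let $g \in \Gamma$ have order prime to $p$, and let $\zeta$ run
through the Brauer lifts of its eigenvalues on $\Delta^*$. The
Frobenius permutes these eigenvalues, so the Brauer character of $R$
at $g$ is
\[
\prod_\zeta (1 + \zeta + \dots + \zeta^{p^n-1})
= p^{n \dim \Delta^g} \prod_{\zeta \neq 1}
\frac{1-\zeta^{p^n}}{1-\zeta}
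= |\Delta^g|^n.
\]
This is also the Brauer character of the permutation module
$\mb F_p[\Delta^n]$, so the two modules have the same composition
factors. As $\St$ is projective, we may replace $R$ with
$\mb F_p[\Delta^n]$. Decomposing into orbits, we must show that
$\Hom_H(\St,\chi) = 0$ whenever $H$ is the pointwise stabilizer of a
subspace $U$ of dimension at most $n$.

Choose a complete flag whose term of dimension $k-r$ contains $U$.
Then $\St$ is spanned by classes $\alpha = [v_1,\dots,v_k]$ with
$U \subset \langle v_1,\dots,v_{k-r}\rangle$. We show that any
$H$-map $\psi\co \St \to \chi$ vanishes on such a class.

If $p$ is odd, multiply $v_k$ by a generator of $\mb F_p^\times$ and
fix the other $v_i$. This defines an element of $H$ that fixes
$\alpha$. As a permutation of $\Delta$ it is a product of $p^{k-1}$
cycles of length $p-1$, and so it is odd. Thus
$\psi(\alpha) = -\psi(\alpha)$, and $\psi(\alpha) = 0$.

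If $p=2$, let $c \in H$ fix $v_1,\dots,v_{k-2}$ and cyclically permute
$v_{k-1}$, $v_k$ and $v_{k-1}+v_k$. Each of $\alpha$, $c\alpha$ and
$c^2\alpha$ uses two of these three vectors. A flag in one of them is
unchanged if the later of the two is replaced by the third vector.
Every flag occurring in $\alpha + c\alpha + c^2\alpha$ therefore
occurs exactly twice, and the sum is zero. Thus
$\psi(\alpha) = 3\psi(\alpha) = 0$.
\end{proof}

\begin{prop}
\label{prop:morava}
If $p$ is odd and $k \geq n+1$, then $W_{p^k,1}$ is $K(n)$-acyclic. If
$p=2$ and $k \geq n+2$, then $W_{2^k,0}$ is $K(n)$-acyclic.
\end{prop}

\begin{proof}
Let $d=1$ in the first case and $d=0$ in the second, and take all
cohomology with coefficients in $\mb F_p$. Up to a unit, the first
differential in the Atiyah--Hirzebruch spectral sequence for $K(n)_*$
is dual to the Milnor primitive $Q_n$ \cite{Yagita}. It therefore
suffices to show that $\widetilde H^*(W_{p^k,d})$ has no
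$Q_n$-homology.

Write $X = (S^{d\rho})_{h\Delta}$. By Proposition~\ref{prop:approx} we
may replace $W_{p^k,d}$ with $(T^\diamond \wedge X)_{h\Gamma}$. Since
$\St$ is projective, the homotopy orbit spectral sequence collapses,
and restriction to $T^\diamond \wedge X$ gives an isomorphism
\[
\widetilde H^{*+k-1}(W_{p^k,d}) \cong
\Hom_\Gamma(\St,\widetilde H^* X)
\]
that commutes with $Q_n$ up to sign.

The group $\widetilde H^* X$ is free over $H^* B\Delta$ on a Thom
class, on which $\Gamma$ acts by $\chi$. This class is killed by
$Q_n$, because $d\rho$ restricts on $\Delta$ to the sum of a trivial
representation and a complex one. The ring $H^*B\Delta$ is free over
$\mb F_p[z_1,\dots,z_k]$ on the square-free monomials in classes
$y_1,\dots,y_k$ of degree $1$, where $z_i$ is the Bockstein of $y_i$.
The derivation $Q_n$ satisfies $Q_n y_i = z_i^{p^n}$ and
$Q_n z_i = 0$. This is a Koszul complex, and so the $Q_n$-homology of
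$\widetilde H^* X$ is $R \otimes \chi$. The functor
$\Hom_\Gamma(\St,-)$ is exact, and the result follows from
Lemma~\ref{lem:steinberg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $m = p^k$ with $k>n \geq 1$. The representation $2\rho$ is
complex, so by the Thom isomorphism for $K(n)$ it suffices to treat
$d=1$. For odd $p$ this is Proposition~\ref{prop:morava}.

For $p=2$ we pass from $d=0$ to $d=1$ using a form of the relation
between the Steinberg summands $M(k)$ and $L(k)$ of Mitchell--Priddy
\cite{MP}. Lemmas~\ref{lem:pushouts}(c) and~\ref{lem:triv} give
\begin{equation}
\label{eq:taqN}
\TAQ_l(\mb S[\mb N]) \simeq \Sigma^{-1}\TAQ_l(\Lambda_1)
\simeq \Sigma^\infty W_{l,1}
\end{equation}
for all $l>1$. The ring $\mb S[2\mb N]$ is $\mb S[\mb N]$ with its
weights doubled, so
$\TAQ_{2l}(\mb S[2\mb N]) \simeq \TAQ_l(\mb S[\mb N])$. Applying
$\TAQ_{2l}$ to Lemma~\ref{lem:pushouts}(d) therefore gives a cofiber
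sequence
\[
\Sigma^\infty W_{l,1} \to \Sigma^\infty W_{2l,1} \to
\Sigma\Sigma^\infty W_{2l,0}.
\]
By Proposition~\ref{prop:morava}, every map in the sequence
\[
\Sigma^\infty W_{m,1} \to \Sigma^\infty W_{2m,1} \to
\Sigma^\infty W_{4m,1} \to \cdots
\]
is a $K(n)$-equivalence. The colimit is trivial, because
$\Sigma^\infty W_{l,1}$ is $(l-1)$-connected. Hence $W_{m,1}$ is
$K(n)$-acyclic.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{ABGHR1}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins, and C.~Rezk,
\emph{An $\infty$-categorical approach to $R$-line bundles, $R$-module
Thom spectra, and twisted $R$-homology}, J. Topol. \textbf{7} (2014),
869--893.

\bibitem{ABGHR2}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins, and C.~Rezk,
\emph{Units of ring spectra, orientations, and Thom spectra via rigid
infinite loop space theory}, J. Topol. \textbf{7} (2014), 1077--1117.

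\bibitem{AB}
O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal
property of Thom ring spectra}, J. Topol. \textbf{12} (2019), 56--78.

\bibitem{Arone}
G.~Arone, \emph{The Weiss derivatives of $BO(-)$ and $BU(-)$},
Topology \textbf{41} (2002), 451--481.

\bibitem{ABL}
G.~Arone, E.~Belmont, and K.~Lesh, \emph{On the subquotients of the
stable rank filtration}, arXiv:2612.48638.

\bibitem{AD}
G.~Arone and W.~G. Dwyer, \emph{Partition complexes, Tits buildings
and symmetric products}, Proc. London Math. Soc. \textbf{82} (2001),
229--256.

\bibitem{ADL}
G.~Arone, W.~G. Dwyer, and K.~Lesh, \emph{Bredon homology of partition
complexes}, Doc. Math. \textbf{21} (2016), 1227--1268.

\bibitem{AL}
G.~Arone and K.~Lesh, \emph{Filtered spectra arising from permutative
categories}, J. Reine Angew. Math. \textbf{604} (2007), 73--136.

\bibitem{AL2}
G.~Arone and K.~Lesh, \emph{Augmented $\Gamma$-spaces, the stable rank
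filtration, and a $bu$ analogue of the Whitehead conjecture}, Fund.
Math. \textbf{207} (2010), 29--70.

\bibitem{AM}
G.~Arone and M.~Mahowald, \emph{The Goodwillie tower of the identity
functor and the unstable periodic homotopy of spheres}, Invent. Math.
\textbf{135} (1999), 743--788.

\bibitem{Basterra}
M.~Basterra, \emph{Andr\'e--Quillen cohomology of commutative
$S$-algebras}, J. Pure Appl. Algebra \textbf{144} (1999), 111--143.

\bibitem{Ching}
M.~Ching, \emph{Bar constructions for topological operads and the
Goodwillie derivatives of the identity}, Geom. Topol. \textbf{9}
(2005), 833--933.

\bibitem{GKRW}
S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{Cellular
$E_k$-algebras}, arXiv:1805.07184.

\bibitem{HL}
M.~J. Hopkins and T.~Lawson, \emph{Strictly commutative complex
orientation theory}, Math. Z. \textbf{290} (2018), 83--101;
arXiv:1603.00047.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{The Steinberg representation}, Bull. Amer.
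Math. Soc. \textbf{16} (1987), 247--263.

\bibitem{KL}
B.~Knudsen and D.~Li, \emph{Configuration spaces and the
Arone--Mahowald theorem}, arXiv:2606.20248.

\bibitem{Kuhn}
N.~J. Kuhn, \emph{The Morava $K$-theories of some classifying spaces},
Trans. Amer. Math. Soc. \textbf{304} (1987), 193--205.

\bibitem{LS}
I.~J. Leary and B.~Schuster, \emph{On the $GL(V)$-module structure of
$K(n)^*BV$}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997),
73--89.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MP}
S.~A. Mitchell and S.~B. Priddy, \emph{Stable splittings derived from
the Steinberg module}, Topology \textbf{22} (1983), 285--298.

\bibitem{Senger}
A.~Senger, \emph{Obstruction theory and the level $n$ elliptic genus},
arXiv:2203.13743.

\bibitem{Solomon}
L.~Solomon, \emph{The Steinberg character of a finite group with
$BN$-pair}, Theory of Finite Groups, Benjamin, 1969, 213--221.

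\bibitem{Webb}
P.~J. Webb, \emph{A split exact sequence of Mackey functors}, Comment.
Math. Helv. \textbf{66} (1991), 34--69.

\bibitem{Welcher}
P.~J. Welcher, \emph{Symmetric fiber spectra and $K(n)$-homology
acyclicity}, Indiana Univ. Math. J. \textbf{30} (1981), 801--812.

\bibitem{Yagita}
N.~Yagita, \emph{On the Steenrod algebra of Morava $K$-theory}, J.
London Math. Soc. \textbf{22} (1980), 423--438.

\end{thebibliography}

\end{document}
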